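\documentclass[12pt]{article}
\usepackage{amsmath,amsfonts,amssymb,amsthm}

\def\pf{\noindent{\bf Proof.\ \,}}
\def\eop{\ $\square$\medskip}
\def\FF{{\mathbb F}}
\def\RR{{\mathbb R}}
\def\LL{{\mathcal L}}
\def\PP{{\mathcal P}}
\def\one{{\bf 1}}
\def\la{\langle}
\def\ra{\rangle}
\def\wt{\mathrm{wt}}
\def\tr{\mathrm{tr}}
\def\refpp#1{(\ref{#1})}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{coro}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{de}[thm]{Definition}
\newtheorem{nota}[thm]{Notation}
\newtheorem{rem}[thm]{Remark}

\begin{document}

\begin{center}
{\Large\bf Witt's problem for binary self-dual codes}

\vskip .5cm
Claude. Autonomous unpublished manuscript
\end{center}

\begin{abstract}
The genus $g$ weight enumerators of the inequivalent binary self-dual codes of length $n$ are shown to be linearly independent if and only if $g\ge \frac n2-\lceil\log_2 n\rceil$. For doubly even codes, the condition is $g\ge \frac n2-1-\lceil\log_2 n\rceil$. These are the exact stable ranges for invariants of the real and complex Clifford groups. A much smaller genus determines a code up to equivalence. Any $g\ge\sqrt{2n\log_2 n}+1$ is enough, and we construct doubly even self-dual codes which need about $\frac14\sqrt n$. For local Clifford equivalence of stabilizer states on $n$ qubits, the genus needed has order exactly $\sqrt n$.
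\end{abstract}

\tableofcontents

\section{Introduction}

A code of length $n$ is a subspace $C$ of $\FF_2^n$, and two codes are equivalent when a permutation of coordinates carries one to the other. The {\it weight enumerator of genus $g$} is the polynomial
$$W_g(C):=\sum_{c_1,\dots,c_g\in C}\ \prod_{i=1}^n z_{(c_1(i),\dots,c_g(i))}$$
in variables $z_a$, $a\in\FF_2^g$. It is the analogue for codes of the Siegel theta series of degree $g$.

Witt \cite{witt} found that the two even unimodular lattices of rank 16 have the same theta series in degree 2. This raised the problem of how large the degree must be for the theta series in a given rank to be distinct, or to be linearly independent. In rank 24, independence starts at degree 12 \cite{bfw}. For self-dual codes, the same two questions belong to invariant theory, because the $W_g(C)$ span the invariants of the Clifford groups \cite{runge,nrs}. Independence is known for $g\ge\frac n2-1$ \cite{nrs}. For lengths up to 32, the dimensions of the spans have been computed from the classification of the codes \cite{nebe,opy}. We know of no earlier general bound below $\frac n2-1$ for either question.

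We answer the independence question in every length \refpp{indep}. The least genus is $\frac n2-\lceil\log_2n\rceil$ for self-dual codes and one less for doubly even self-dual codes. All relations among weight enumerators are spanned by certain alternating sums \refpp{span}. Such a sum vanishes if a transposition acts as a reflection on the associated quadratic space, and the pigeonhole principle supplies a transposition when the genus is large. The use of signs follows \cite{bfw} and \cite{gn}.

The answer to the other question is near $\sqrt n$. Every binary code of length $n$ is determined by $W_g$ once $g\ge\sqrt{2n\log_2n}+1$ \refpp{upper}. On the other hand, for each $g\ge4$ there are inequivalent doubly even self-dual codes of length $8g(2g+3)$ with the same $W_g$ \refpp{twins}. So the exponent is $\frac12$, though a factor of order $\sqrt{\log n}$ remains between our two bounds. For a related invariant of matroids, it is known that no fixed genus suffices \cite{moss}.

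Van den Nest, Dehaene and De Moor \cite{vdd} introduced similar enumerators for stabilizer states on $n$ qubits and proved that genus $n$ determines the local Clifford class. Here our upper and lower bounds are both constant multiples of $\sqrt n$ \refpp{lc}.

\subsection{Conventions and List of Notations}

Groups act on the right. Notations are collected in Table 1. The standard facts which we use are stated in the appendix.

\begin{table}[ht]
\caption{List of Notations}
\begin{center}
\begin{tabular}{|c|c|c|}
\hline
Notation & Summary & Comments\\
\hline\hline
$\one$, $\wt(x)$ & all-ones word, weight of the word $x$ & \\ \hline
$[C]$ & equivalence class of the code $C$ & \refpp{rel}\\ \hline
$C_\beta$ & code attached to an alternating form $\beta$ & \refpp{cbeta}\\ \hline
depth & $\frac n2-\dim U$, for an admissible pair $(U,v)$ & \refpp{adm}\\ \hline
$e_8$ & the code of affine functions on $\FF_2^3$ & \\ \hline
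family & class of maximal totally singular subspaces & \refpp{families}\\ \hline
$f_{U,v}$, $R_{U,v}$ & alternating sums of codes, of classes & \refpp{adm}\\ \hline
$\Gamma$-enumerator & count of $g$-tuples in each $\Gamma$-orbit & \refpp{genum}\\ \hline
$\LL$ & the codes of length $n$ and given type & \refpp{types}\\ \hline
$N_g$ & functions on $\LL$ invisible in genus $g$ & \refpp{rel}\\ \hline
$Q_v$ & the form $\frac12\wt(x)+v\cdot x$ on even words & \refpp{types}\\ \hline
tetrad, octad, swap & & \refpp{octad}\\ \hline
Type I, Type II & self-dual, doubly even self-dual & \refpp{types}\\ \hline
\end{tabular}
\end{center}
\end{table}

\section{Relations among weight enumerators}

\begin{nota}\label{types}
We treat two cases together. In {\it Type I}, $n$ is even and $\LL$ is the set of all self-dual codes of length $n$, doubly even or not. In {\it Type II}, $n$ is divisible by 8 and $\LL$ is the set of doubly even self-dual codes of length $n$.

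Set $m:=\frac n2-1$ and $V:=\one^\perp/\la\one\ra$. The dot product makes $V$ a symplectic space of dimension $2m$. For $v\in\FF_2^n$ and $x\in\one^\perp$, define
$$Q_v(x):=\tfrac12\wt(x)+v\cdot x\in\FF_2.$$
The quadratic forms on $V$ whose bilinear form is the dot product are the $Q_v$ with $Q_v(\one)=0$. In Type I, $\LL$ corresponds to the set of maximal totally isotropic subspaces of $V$, and we put $G:=Sp(V)$. In Type II, $\LL$ corresponds to the set of maximal totally singular subspaces for $Q_0$, and we put $G:=O(V,Q_0)$.
\end{nota}

\begin{de}\label{rel}
A {\it relation of genus $g$} is a formal real combination $\sum a_C[C]$ of equivalence classes in $\LL$ such that $\sum a_CW_g(C)=0$. For $f\in\RR^\LL$, set $[f]:=\sum_{D\in\LL}f(D)[D]$. For $g\ge0$, let $N_g$ be the space of $f\in\RR^\LL$ such that
$$\sum_{D\ge Y}f(D)=0\quad\text{for all subspaces $Y\le\FF_2^n$ with $\dim Y\le g$.}$$
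Also, let $N_{-1}:=\RR^\LL$.
\end{de}

Each $D\in\LL$ contains $\one$, so the sum above depends only on $Y+\la\one\ra$. Therefore $N_g$ is a $G$-submodule of $\RR^\LL$, and $N_g=0$ for $g\ge m$.

\begin{lem}\label{reln}
The relations of genus $g$ are the $[f]$, for $f\in N_g$.
\end{lem}
\pf
A monomial of degree $n$ in the $z_a$ corresponds to an orbit of $Sym_n$ on $g$-tuples of words. Its coefficient in $\sum f(D)W_g(D)$ is the sum, over the tuples $(c_1,\dots,c_g)$ in that orbit, of the numbers $\sum_{D\ge\la c_1,\dots,c_g\ra}f(D)$. So $[f]$ is a relation if $f\in N_g$. Conversely, a relation equals $[f]$ for some $Sym_n$-invariant $f$. For such $f$, these numbers are constant on each orbit, whence they are all 0.
\eop

\subsection{Alternating sums}

\begin{de}\label{adm}
Let $U$ be a code containing $\one$ and let $v\in\FF_2^n$. In Type II, we require $v=0$. Define
$$\LL(U,v):=\{D\in\LL\mid U\le D,\ Q_v(D)=0\},\qquad h:=\tfrac n2-\dim U.$$
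The pair $(U,v)$ is {\it admissible of depth $h$} if $\LL(U,v)\ne\emptyset$ and $h\ge1$. In that case, $Q_v$ induces a nondegenerate form of Witt index $h$ on the $2h$-dimensional space $U^\perp/U$. Its maximal totally singular subspaces are the $D/U$, for $D\in\LL(U,v)$, and they fall into two families \refpp{families}. Let $f_{U,v}\in\RR^\LL$ be $1$ on one family, $-1$ on the other and $0$ outside $\LL(U,v)$. Set $R_{U,v}:=[f_{U,v}]$. The choice of sign will not matter.
\end{de}

There are admissible pairs of each depth $1,\dots,m$. To see this, take $D\in\LL$. Since $Q_0$ is linear on $D$, some $Q_v$ vanishes on $D$, and $U$ may be any code between $\la\one\ra$ and $D$ other than $D$.

\begin{lem}\label{depth}
If $(U,v)$ is admissible of depth $h$, then $f_{U,v}\in N_{h-1}\setminus N_h$.
\end{lem}
\pf
Let $\dim Y<h$. We may assume that $Y$ lies in a member of $\LL(U,v)$. Then $(U+Y)/U$ is totally singular and not maximal, so it lies in equally many members of the two families \refpp{families}. This gives $f_{U,v}\in N_{h-1}$. If $Y$ is a complement to $U$ in some $D\in\LL(U,v)$, then $\dim Y=h$ and $D$ is the only member of $\LL(U,v)$ which contains $Y$. So $f_{U,v}\notin N_h$.
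\eop

The decomposition of $\RR^\LL$ in the next proof is well known; see \cite{stanton,nebe}.

\begin{prop}\label{span}
The relations of genus $g\ge0$ are spanned by the $R_{U,v}$, where $(U,v)$ ranges over the admissible pairs of depth greater than $g$.
\end{prop}
\pf
Clearly $N_{-1}\ne N_0$. By \refpp{depth}, all $m+1$ factors of the chain $N_{-1}\ge N_0\ge\cdots\ge N_m=0$ are nonzero. By \refpp{pairs}, $End_G(\RR^\LL)$ has dimension $m+1$, so the completely reducible module $\RR^\LL$ has at most $m+1$ irreducible summands. Therefore each factor is irreducible.

Let $B_h$ be the span of the $f_{U,v}$ of depth $h$. It is a $G$-submodule since $G$ permutes these functions up to sign. Irreducibility and \refpp{depth} imply that $N_{h-1}=B_h+N_h$, for $1\le h\le m$. Consequently, $N_g=\sum_{h>g}B_h$. Now use \refpp{reln}.
\eop

\section{Linear independence}

Because of \refpp{span}, our task is to find the greatest depth at which some $R_{U,v}$ is nonzero. The outcome is Theorem \refpp{indep}.

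\begin{nota}\label{g0}
Let $\lambda:=\lceil\log_2n\rceil$. Set $g_0:=\frac n2-\lambda$ in Type I and $g_0:=\frac n2-1-\lambda$ in Type II.
\end{nota}

\begin{lem}\label{vanish}
If $(U,v)$ is admissible of depth $h>g_0$, then $R_{U,v}=0$.
\end{lem}
\pf
Take a basis $\one,u_1,\dots,u_j$ of $U$, so that $j=\frac n2-1-h$. Give the coordinate $i$ the label $(u_1(i),\dots,u_j(i),v(i))$. There are at most $2^{j+1}$ labels in Type I and at most $2^j$ in Type II. In both cases, this number is at most $2^{\lambda-1}<n$. So two coordinates have the same label.

Let $e$ be the word of weight 2 supported on these coordinates. Then $e\in U^\perp$ and $Q_v(e)=1$. The transposition of the two coordinates is the map $x\mapsto x+(x\cdot e)e$. It fixes $U$ and induces a reflection on $U^\perp/U$, so it interchanges the two families \refpp{families}. As it takes each code to an equivalent one, the terms of $R_{U,v}$ cancel in pairs.
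\eop

\subsection{A relation of depth $g_0$ in Type I}

\begin{lem}\label{existI}
In Type I, if $g_0\ge1$, there is an admissible pair of depth $g_0$ with $R_{U,v}\ne0$.
\end{lem}
\pf
Split the coordinates into $\frac n2$ pairs and let $D$ be the code of words which are constant on each pair. Let $v$ have one nonzero entry in each pair. Then $Q_v(D)=0$. Put $j:=\lambda-1$ and label the pairs by distinct points of $\FF_2^j$. Let $U\le D$ consist of the affine functions of the label. Since $\frac n2>2^{j-1}$, the labels lie in no affine hyperplane, so $\dim U=j+1$. Thus $(U,v)$ is admissible of depth $g_0$.

A code equivalent to $D$ comes from some splitting into pairs. If it contains $U$, the two coordinates of each of its pairs have the same label, and so it equals $D$. Therefore the coefficient of $[D]$ in $R_{U,v}$ is $\pm1$.
\eop

\subsection{A relation of depth $g_0$ in Type II}

Here we shall compute the coefficient of a direct sum of copies of $e_8$. Many terms contribute to it, and we use an exterior algebra to rule out cancellation.

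\begin{nota}\label{omega}
Let $j\ge3$. We work in the exterior algebra of the real space with basis $w_x$, $x\in\FF_2^j$. Fix an ordering of $\FF_2^3$. For an affine 3-space $F\subseteq\FF_2^j$, take an affine bijection $\phi:\FF_2^3\to F$ and set
$$w_F:=\bigwedge_{t\in\FF_2^3}w_{\phi(t)}.$$
The group $AGL(3,2)$ is perfect, so it consists of even permutations, and $w_F$ does not depend on $\phi$. Define $\Omega:=\sum_Fw_F$, summed over all affine 3-spaces.
\end{nota}

The $w_F$ commute. If $S\subseteq \FF_2^j$ is an ordered set of $8k$ points, the coefficient of $\bigwedge_{x\in S}w_x$ in $\Omega^k$ is therefore $k!\,c(S)$, where $c(S)$ is a sum of signs, one for each partition of $S$ into affine 3-spaces. The sign of $\{F_1,\dots,F_k\}$ is the ratio of $w_{F_1}\wedge\dots\wedge w_{F_k}$ to $\bigwedge_{x\in S}w_x$.

\begin{lem}\label{odd}
For $1\le k\le2^{j-3}$, there is a set $S$ of $8k$ points with $c(S)\ne0$.
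\end{lem}
\pf
We claim that the number of partitions of $\FF_2^j$ into affine 3-spaces is odd. Let $T$ be the 2-group generated by the translations and the upper unitriangular matrices. Suppose that $T$ fixes a partition, and let $F$ be the part which contains 0. All translates of $F$ are parts, so the partition consists of the cosets of $F$. Also, $F$ is invariant under the unitriangular group, which has just one invariant subspace of dimension 3. So $T$ fixes exactly one partition, and the claim follows.

Thus $c(\FF_2^j)$ is odd and $\Omega^{2^{j-3}}\ne0$. Hence $\Omega^k\ne0$.
\eop

\begin{lem}\label{existII}
In Type II, if $g_0\ge1$, there is an admissible pair of depth $g_0$ with $R_{U,0}\ne0$.
\end{lem}
\pf
Apply \refpp{odd} with $j:=\lambda$ and $k:=\frac n8$, and use $S$ as the set of coordinates. Let $U$ be the code of restrictions to $S$ of affine functions. Since $n>2^{j-1}$, we have $\dim U=j+1$.

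A partition of $S$ into affine 3-spaces gives the code of all words which are affine on each part. This code contains $U$ and is equivalent to $e_8^k$. Conversely, suppose that $D\ge U$ is equivalent to $e_8^k$, and let $F$ be the support of one of its $k$ summands. The restriction of $U$ to $F$ lies in that summand, so has dimension at most 4. Therefore the 8 points of $F$ form an affine 3-space, and the summand is the code of affine functions on $F$. We get a bijection between the partitions and the codes in $\LL(U,0)$ which are equivalent to $e_8^k$. In particular, $(U,0)$ is admissible of depth $g_0$.

Given two partitions, choose a permutation $\sigma$ of $S$ which maps the parts of the first affinely onto the parts of the second. Their signs in $c(S)$ agree if and only if $\sigma$ is even. Their codes are $D$ and $D\sigma$, for some $D$. Every transposition acts on $(V,Q_0)$ as a reflection, so by \refpp{families}, $\sigma$ is even if and only if $\dim D/(D\cap D\sigma)$ is even. This in turn means that $D/U$ and $D\sigma/U$ are in the same family. We conclude that the coefficient of $[e_8^k]$ in $R_{U,0}$ is $\pm c(S)\ne0$.
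\eop

\begin{thm}\label{indep}
Let $g\ge0$.

(i) For $n$ even, the genus $g$ weight enumerators of the inequivalent self-dual codes of length $n$ are linearly independent if and only if
$$g\ge\tfrac n2-\lceil\log_2n\rceil.$$

(ii) For $n$ divisible by 8, those of the inequivalent doubly even self-dual codes of length $n$ are linearly independent if and only if
$$g\ge\tfrac n2-1-\lceil\log_2n\rceil.$$
\end{thm}
\pf
If $g\ge g_0$, every relation is 0, by \refpp{span} and \refpp{vanish}. If $g<g_0$, then \refpp{span} together with \refpp{existI} or \refpp{existII} gives a nonzero relation.
\eop

\begin{rem}
In Type II, the values of $g_0$ for $n=8,16,24,32,40,48$ are $0,3,6,10,13,17$. The first four agree with the computations in \cite{nebe}.
\end{rem}

\subsection{Applications to Clifford groups}

\begin{coro}\label{molien}
Let $g\ge1$. For $n$ even, the dimension of the space of degree $n$ invariants of the real Clifford group of genus $g$ equals the number of classes of self-dual codes of length $n$ if $g\ge\frac n2-\lceil\log_2n\rceil$, and is smaller otherwise. For $n$ divisible by 8, the same holds for the complex Clifford group and the doubly even self-dual codes, with the bound $\frac n2-1-\lceil\log_2n\rceil$.
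\end{coro}
\pf
Combine \refpp{indep} and \refpp{fft}.
\eop

\begin{coro}
If $n$ is a power of 2 and $g_0\ge1$, the space of relations of genus $g_0-1$ has dimension 1.
\end{coro}
\pf
By \refpp{span} and \refpp{vanish}, this space is spanned by the nonzero $R_{U,v}$ of depth $g_0$. For such a pair, the proof of \refpp{vanish} shows that the $n$ labels are distinct. There are just $2^\lambda=n$ possible labels, so $(U,v)$ is unique up to a permutation of coordinates. The space is nonzero by \refpp{indep}.
\eop

\section{Enumerators for a finite linear group}

We turn to the question of when an enumerator determines a code. The upper bound holds for any group of linear transformations over any finite field, so we prove it in that generality.

\begin{de}\label{genum}
Let $E$ be a finite dimensional space over $\FF_q$, let $\Gamma\le GL(E)$ and let $C$ be a subspace. The {\it $\Gamma$-enumerator of genus $g$} of $C$ is the function which assigns to each orbit $O$ of $\Gamma$ on $E^g$ the number $|O\cap C^g|$. For $E=\FF_2^n$ and $\Gamma=Sym_n$, it is the list of coefficients of $W_g(C)$.
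\end{de}

Our proof uses an annihilating polynomial in the manner of Delsarte \cite{del}. A bound of the same order may also be deduced from Krotov's theorem on the size of subspace trades \cite{krotov}.

\begin{thm}\label{orbits}
Suppose that $g\ge1$ and $\prod_{i=1}^g(q^i-1)\ge|\Gamma|$. Then two subspaces with the same $\Gamma$-enumerator of genus $g$ are in the same $\Gamma$-orbit. The hypothesis holds if $g\ge\sqrt{2\log_q|\Gamma|}+1$.
\end{thm}
\pf
Call the subspaces $C$ and $C'$. Then $|C|=|C'|$. Padding tuples with zeros shows that their enumerators agree in each genus $j\le g$. For any subspace $D$,
$$\sum_{\gamma\in\Gamma}|C\cap D\gamma|^j=\sum_{x\in C^j}|Stab_\Gamma(x)|\cdot|x\Gamma\cap D^j|.$$
So, for any real polynomial $P$ of degree at most $g$, the number
$$\Sigma(D):=\sum_{\gamma\in\Gamma}P\left(\frac{|C\cap D\gamma|}{|C|}\right)$$
satisfies $\Sigma(C)=\Sigma(C')$.

Take $P(t):=\prod_{i=1}^g(1-q^it)$. For an integer $d\ge1$, the value $P(q^{-d})$ is 0 if $d\le g$ and lies strictly between 0 and 1 if $d>g$. Suppose that $C$ and $C'$ are in different orbits. Then $0\le\Sigma(C')<|\Gamma|$, whereas
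$$\Sigma(C)=|Stab_\Gamma(C)|\,P(1)+b,\qquad 0\le b<|\Gamma|.$$
It follows that $|P(1)|<|\Gamma|$, contrary to hypothesis.

For the last statement, use $\prod_{i=1}^g(q^i-1)\ge q^{g(g-1)/2}\ge q^{(g-1)^2/2}$.
\eop

\begin{coro}\label{upper}
If $g\ge\sqrt{2n\log_2n}+1$, any two binary codes of length $n$ with the same $W_g$ are equivalent.
\end{coro}
\pf
Use \refpp{orbits} and $n!\le n^n$.
\eop

\section{Twin codes}

We glue together blocks of length 8. Each block has an involution which changes the gluing by an alternating form of rank 2. We arrange for these forms to span a hyperplane in the space of all alternating forms, so that a single parity is left over. The device of a parity which no local move can change is familiar from the graphs of Cai, F\"urer and Immerman \cite{cfi}. The passage between binary codes and additive codes over $\FF_4$ is standard; see \cite{hoehn}.

\begin{nota}\label{octad}
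Write $\FF_4=\{0,1,\omega,\bar\omega\}$ and $[s,d]:=s\bar d+\bar sd$. This is the nondegenerate alternating form on the $\FF_2$-space $\FF_4$.

A {\it tetrad} is an ordered set of four coordinates. The even words on a tetrad, modulo the word of weight 4, form a four-group. We identify it with $\FF_4$, in the same way for all tetrads. An even word with class $y$ has $Q_0=y\bar y$.

An {\it octad} is an ordered pair of disjoint tetrads. A word on an octad which is even on both tetrads has a pair of classes, which we write uniquely as
$$(s+\omega d,\ s+\bar\omega d),\qquad s,d\in\FF_4.$$
These pairs form a 4-dimensional quadratic space. Since $\omega+\bar\omega=1$, its form is $Q_0=[s,d]$. The {\it swap} of the octad is the involution which exchanges the two tetrads, respecting their orderings. It acts by $(s,d)\mapsto(s+d,d)$.
\end{nota}

\begin{lem}\label{compl}
The plane $\Delta:=\{d=0\}$ has exactly two totally singular complements, $\{s=0\}$ and $\{s=d\}$. The swap interchanges them.
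\end{lem}
\pf
A complement is the graph $s=\phi(d)$ of an $\FF_2$-linear map. It is totally singular if and only if $\phi(d)\in\{0,d\}$ for all $d$, which forces $\phi=0$ or $\phi=1$.
\eop

\begin{nota}\label{pset}
Let $h\ge5$ and let $X$ be an $\FF_2$-space of dimension $2h$. Fix a basis $x_1,y_1,\dots,x_h,y_h$ of the dual space $X^*$. We call these the {\it basic functionals} and call $x_i,y_i$ {\it partners}. Give $X^*$ the symplectic form $\la\ ,\ \ra$ for which partners have product 1 and other pairs of basic functionals have product 0. On the space $\Lambda^2X^*$ of alternating forms on $X$, define the linear function $\tr$ by $\tr(\ell\wedge\ell'):=\la\ell,\ell'\ra$.

Let $\PP$ consist of the following pairs $p=(\ell_p,\ell'_p)$:

(a) the $2h(h-1)$ pairs of distinct basic functionals which are not partners, each taken in one order;

(b) the $h-1$ pairs $(x_i+x_{i+1},\,y_i+y_{i+1})$.

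\noindent The forms $\beta_p:=\ell_p\wedge\ell'_p$ are a basis of $Ker(\tr)$. Each basic functional occurs in $2h-2\ge8$ pairs of kind (a). Define $\pi_p:X\to\FF_4$ by $\pi_p(u):=\ell_p(u)+\omega\ell'_p(u)$. Then $[\pi_p(u),\pi_p(u')]=\beta_p(u,u')$.
\end{nota}

\begin{de}\label{cbeta}
Take one octad for each $p\in\PP$, so that there are $8|\PP|=8(h-1)(2h+1)$ coordinates. A word which is even on all tetrads has data $(s_p,d_p)_{p\in\PP}$. For $\beta\in\Lambda^2X^*$, let $C_\beta$ be the code of those words for which there is $u\in X$ such that
$$d_p=\pi_p(u)\ \text{ for all }p\in\PP,\qquad \sum_p[s_p,\pi_p(u')]=\beta(u,u')\ \text{ for all }u'\in X.$$
The vector $u$ is determined by the word and is called its {\it parameter}. If $s_p=a_p+\omega b_p$, with $a_p,b_p\in\FF_2$, the second condition reads
$$\sum_p(a_p\ell'_p+b_p\ell_p)=\beta(u,\cdot).\eqno(*)$$
The words with parameter 0 form a subcode $K$, which does not depend on $\beta$.
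\end{de}

\begin{lem}\label{swap}
(i) $C_\beta$ is doubly even and self-dual, and every $u\in X$ occurs as a parameter.

(ii) The swap of octad $p$ takes $C_\beta$ to $C_{\beta+\beta_p}$ and preserves parameters.
\end{lem}
\pf
(i) A word with parameter $u$ has $Q_0=\sum_p[s_p,d_p]=\beta(u,u)=0$, so the code is doubly even. The $\ell_p,\ell'_p$ span $X^*$, so for each $u$, the solutions of $(*)$ form an affine space of dimension $2|\PP|-2h$. There are $2|\PP|$ tetrads. Therefore $\dim C_\beta=2h+(2|\PP|-2h)+2|\PP|$, which is half the length.

(ii) Replacing $s_p$ by $s_p+\pi_p(u)$ adds $\beta_p(u,\cdot)$ to the left side of $(*)$.
\eop

\subsection{Equality of the enumerators}

\begin{prop}\label{equal}
For $g=h-1$, all the codes $C_\beta$ have the same $W_g$.
\end{prop}
\pf
Fix $u_1,\dots,u_g\in X$. Let $W(\beta)$ be the contribution to $W_g(C_\beta)$ of the tuples of words with these parameters. By \refpp{swap}(ii), $W(\beta)$ depends only on $\tr(\beta)$.

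The annihilator of the $u_i$ in $X^*$ has dimension greater than $h$, so it contains $\ell,\ell'$ with $\la\ell,\ell'\ra=1$. For $\beta:=\ell\wedge\ell'$, we have $\tr(\beta)=1$ and $\beta(u_i,\cdot)=0$ for all $i$. So $C_\beta$ and $C_0$ have the same words with parameter $u_i$, whence $W(\beta)=W(0)$. Thus $W$ is constant. Now sum over all $u_1,\dots,u_g$.
\eop

\subsection{Inequivalence}

We first show that the octads can be recovered from the code.

\begin{lem}\label{recover}
(i) $K$ is spanned by the words of $C_\beta$ of weight at most 12.

(ii) The words of weight 4 in $C_\beta$ are the tetrads.

(iii) Given $p\ne p'$ in $\PP$ and $s\in\FF_4$, some word of $K$ has $s_p=s$ and $s_{p'}=0$.
\end{lem}
\pf
If a word has parameter $u\ne0$, some basic functional is nonzero at $u$. Then $d_p\ne0$ for at least 8 values of $p$, and the word has weight at least 16. So the words of weight at most 12 lie in $K$.

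By $(*)$, $K$ modulo the span of the tetrads is the space of linear dependences in the list of the $2|\PP|$ functionals $\ell_p,\ell'_p$. Each entry of the list is a basic functional or a sum of two, and all basic functionals occur. So this space is spanned by dependences with at most three terms. Such a dependence involves at most three octads and is represented by a word of weight at most 12. This proves (i).

A nonzero dependence involves at least two octads because $\ell_p,\ell'_p$ are independent. A word which represents it has weight 4 on each of these. This proves (ii).

For (iii), note that every basic functional occurs in a pair other than $p$ and $p'$.
\eop

\begin{prop}\label{inequiv}
If $C_\beta$ is equivalent to $C_0$, then $\tr(\beta)=0$.
\end{prop}
\pf
Let $C_0\sigma=C_\beta$. By \refpp{recover}(i),(ii), $\sigma$ preserves $K$ and permutes the tetrads. A word of $K$ has the same class on the two tetrads of an octad. With \refpp{recover}(iii), this shows that two tetrads lie in one octad if and only if the same words of $K$ have weight 2 on each of them. So $\sigma$ permutes the octads and induces isometries between their 4-dimensional spaces. By \refpp{recover}(iii), the image of $K$ in each of these spaces is the plane $\Delta$. Hence $\sigma$ permutes these planes.

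Let $J$ be the subcode of $C_0$ on which all $s_p$ vanish. Every parameter occurs in $J$, so $C_0=K+J$ and $C_\beta=K+J\sigma$. On each octad, the image of $J\sigma$ lies in a totally singular complement to $\Delta$. By \refpp{compl} and \refpp{swap}(ii), a suitable product of swaps takes $C_\beta$ to a code $C_{\beta'}=K+J'$, where $\tr(\beta')=\tr(\beta)$ and all $s_p$ vanish on $J'$. Each $u\in X$ is the parameter of a word of $J'$, so $(*)$ gives $\beta'(u,\cdot)=0$. Therefore $\beta'=0$.
\eop

\begin{thm}\label{twins}
Let $g\ge4$ and let $n\ge8g(2g+3)$ be divisible by 8. There are two inequivalent doubly even self-dual codes of length $n$ with the same $W_g$.
\end{thm}
\pf
For $n=8g(2g+3)$, take $h:=g+1$ and the codes $C_0$, $C_\beta$, where $\tr(\beta)=1$. Use \refpp{equal} and \refpp{inequiv}. For larger $n$, add copies of $e_8$ to both codes and use \refpp{cancel}.
\eop

\begin{coro}\label{sep}
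Let $n\ge352$ be divisible by 8, and let $s(n)$ be the least genus in which inequivalent doubly even self-dual codes of length $n$ have distinct weight enumerators. Then
$$\tfrac14\sqrt n-1<s(n)<\sqrt{2n\log_2n}+2.$$
\end{coro}
\pf
The upper bound is \refpp{upper}. Let $g$ be greatest with $8g(2g+3)\le n$. Then $g\ge4$, so $s(n)\ge g+1$ by \refpp{twins}. Also, $n<8(g+1)(2g+5)<16(g+2)^2$.
\eop

\section{Stabilizer states}

Give $\FF_2^2$ its symplectic form and let $E$ be the orthogonal sum of $n$ copies. A stabilizer state on $n$ qubits determines a maximal totally isotropic subspace of $E$, and every such subspace arises. Local Clifford classes of states correspond to orbits of $\Gamma:=GL(2,2)^n$ on these subspaces \cite{vdd}.

A tuple of vectors in $\FF_2^2$ is determined up to $GL(2,2)$ by which of its entries are zero and which are equal. So the $\Gamma$-enumerator of genus $g$ counts the tuples $c_1,\dots,c_g$ in a subspace with prescribed supports for all $c_i$ and $c_i+c_j$. These are the invariants of \cite{vdd}.

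\begin{thm}\label{lc}
Let $t(n)$ be the least genus in which $\Gamma$-enumerators separate the local Clifford classes of stabilizer states on $n$ qubits. For $n\ge35$,
$$\sqrt{n/2}-2<t(n)<\sqrt{2n\log_26}+2.$$
\end{thm}
\pf
The upper bound is \refpp{orbits}, with $|\Gamma|=6^n$.

For the lower bound, take $X$ and the basic functionals as in \refpp{pset}, now with $h\ge4$. Let $e_i,f_i$ be the basis of $X$ dual to $x_i,y_i$. For a symmetric bilinear form $\beta$ on $X$, put $\tr(\beta):=\sum_i\beta(e_i,f_i)$. Then $\ell\mapsto\tr(\ell\otimes\ell)$ is a nondegenerate quadratic form on $X^*$.

Let $\ell_1,\dots,\ell_r$ be the basic functionals, the sums of two distinct basic functionals which are not partners, and the $x_i+y_i+x_{i+1}+y_{i+1}$, for $i<h$. Then $r=2h^2+h-1$ and the $\ell_p\otimes\ell_p$ are a basis of the symmetric forms of trace 0. Define
$$S_\beta:=\Big\{\big(s_p,\ell_p(u)\big)_{p=1}^r\ \Big|\ u\in X,\ s_p\in\FF_2,\ \sum_ps_p\ell_p=\beta(u,\cdot)\Big\}.$$
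This space has dimension $r$. The product of vectors with parameters $u,u'$ is $\beta(u,u')+\beta(u',u)=0$, so $S_\beta$ is maximal totally isotropic. The transvection $(s,d)\mapsto(s+d,d)$ at position $p$ preserves parameters and takes $S_\beta$ to $S_{\beta+\ell_p\otimes\ell_p}$.

The annihilator of any $h-1$ vectors of $X$ has dimension greater than $h$, so contains $\ell$ with $\tr(\ell\otimes\ell)=1$. The argument of \refpp{equal}, with $\ell\otimes\ell$ in place of $\ell\wedge\ell'$, shows that all $S_\beta$ have the same $\Gamma$-enumerator of genus $h-1$.

Next, we show that $\tr(\beta)$ is an invariant of the orbit. The weight of a vector is the number of positions where it is nonzero. Suppose that its parameter $u$ is nonzero, say $\ell(u)=1$ for the basic functional $\ell$. For each of the $2h-2$ basic functionals $\ell'$ other than $\ell$ and its partner, one of $\ell'$, $\ell+\ell'$ is nonzero at $u$. So the weight is at least $2h-1\ge7$. The subspace $K$ of vectors with parameter 0 is spanned by vectors of weight at most 5, which express the nonbasic $\ell_p$ in terms of basic ones. Therefore an element of $\Gamma$ which takes $S_0$ to $S_\beta$ preserves $K$. At each position, $K$ projects onto $\la(1,0)\ra$, so the element is a product of the above transvections. Hence $\tr(\beta)=0$.

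For $n\ge r$, append the line $\la(1,0)\ra$ at each of the other $n-r$ positions. Equality of enumerators and inequivalence both persist, so $t(n)\ge h$. Finally, take $h$ greatest with $2h^2+h-1\le n$. Then $h\ge4$ and $n<2(h+2)^2$.
\eop

\section{Appendix: Some background}

\subsection{Review of quadratic spaces over $\FF_2$}

\begin{prop}\label{families}
Consider a nondegenerate quadratic space over $\FF_2$ of dimension $2h\ge2$ and Witt index $h$.

(i) The maximal totally singular subspaces form two families. Subspaces $M,M'$ are in the same family if and only if $\dim M/(M\cap M')$ is even.

(ii) For a nonsingular vector $e$, the reflection $x\mapsto x+(x,e)e$ interchanges the families.

(iii) A totally singular subspace $Y$ which is not maximal lies in equally many members of the two families.
\end{prop}
\pf
For (i), see \cite{taylor}, Chapter 11. For (ii), note that $e\notin M=M^\perp$, so $M$ meets its image in the hyperplane $M\cap e^\perp$. For (iii), reflect in a nonsingular vector of $Y^\perp$, which exists because $Y^\perp/Y$ is nonzero and nondegenerate.
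\eop

\begin{prop}\label{pairs}
In the notation of \refpp{types}, $G$ has $m+1$ orbits on ordered pairs $(D,D')$ from $\LL$. They are distinguished by $\dim(D\cap D')$.
\end{prop}
\pf
This is distance transitivity of the dual polar graphs \cite{bcn}, Section 9.4.
\eop

\subsection{Review of codes and invariants}

\begin{prop}\label{cancel}
We have $W_g(C\oplus D)=W_g(C)W_g(D)$. If $C\oplus D$ and $C'\oplus D$ are equivalent, then so are $C$ and $C'$.
\end{prop}
\pf
The first statement is immediate from the definition. The second follows from uniqueness of the decomposition of a code into indecomposable summands \cite{slepian}.
\eop

The real and complex Clifford groups of genus $g$ are finite groups of linear substitutions in the $2^g$ variables $z_a$, normalized as in \cite{nrs}. The real one has shape $2^{1+2g}_+.O^+(2g,2)$. For $g\ne3$, the isometry group of the Barnes-Wall lattice of rank $2^g$ has index 2 in it.

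\begin{thm}\label{fft}
Let $g\ge1$. The homogeneous invariants of degree $n$ of the real Clifford group of genus $g$ are spanned by the $W_g(C)$, for self-dual codes $C$ of length $n$. Those of the complex Clifford group are spanned by the $W_g(C)$, for doubly even self-dual codes $C$ of length $n$.
\end{thm}
\pf
See \cite{runge,nrs}. We use this result only in \refpp{molien}.
\eop

\end{document}
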